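# Short proofs of the Mazur–Petrenko theorems on the Atiyah determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazur and Petrenko proved that the Atiyah determinant $D_n$ of the regular $n$-gon exceeds $1$, and they found $\lim n^{-2}\ln D_n$. They also proved the second Atiyah–Sutcliffe conjecture for convex quadrilaterals and the third for inscribed quadrilaterals. We give short proofs of all these results directly from the definition, with no computer algebra and no numerical checking. Both quadrilateral theorems follow from one stronger inequality: the determinant of a convex quadrilateral exceeds the product of the determinants of the two triangles into which a diagonal cuts it.

## 1. Introduction

For distinct points $x_1,\dots,x_n\in\mathbb R^3$, let $D(x_1,\dots,x_n)$ be the *absolute value* of the normalized Atiyah determinant, whose definition is recalled in §2. The second and third conjectures of Atiyah and Sutcliffe [2] are

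$$D(x_1,\dots,x_n)\ge1, \tag{C2}$$

$$D(x_1,\dots,x_n)^{n-2}\ge\prod_{j=1}^n D(x_1,\dots,\widehat{x_j},\dots,x_n). \tag{C3}$$

We abbreviate $D(x_1,x_2,x_3)$ to $D_{123}$, and so on. We prove the following two theorems.

**Theorem 1.** *Let $D_n$ be the value of $D$ at the vertices of a regular $n$-gon. Then*

$$D_n=\prod_{k=1}^{n-1}\Big(1-\cos\frac{k\pi}{n}\Big)^{k}. \tag{1}$$

*Moreover, $D_n>1$ for every $n\ge3$, and*

$$\lim_{n\to\infty}\frac{\ln D_n}{n^2}=\frac{7\zeta(3)}{2\pi^2}-\frac{\ln2}{2}.$$

**Theorem 2.** *If $x_1x_2x_3x_4$ is a strictly convex quadrilateral, then*

$$D_{1234}>D_{123}\,D_{134}>1 .$$

**Corollary 3.** *Both (C2) and (C3) hold for every convex quadrilateral, and in particular for any four distinct points on a circle.*

*Proof.* Theorem 2 contains (C2). Applied to the other diagonal, it gives $D_{1234}>D_{124}D_{234}$. Multiplying the inequalities for the two diagonals gives (C3). Degenerate convex quadrilaterals with distinct vertices follow by continuity. ∎

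These statements include the three main results of Mazur and Petrenko [9] at full strength.

### Previous proofs

**Regular polygons.** Đoković [6] proved $D_n\neq0$. The inequality $D_n>1$ and the limit are due to Mazur and Petrenko [9], and I know of no other proof. They first derive a product of cotangents. They then estimate Riemann sums of an unbounded function, using a monotonicity lemma and two quoted integrals involving Catalan's constant. This gives the limit, and it gives $D_n>1$ for $n\ge20$. The cases $n<20$ are checked by computation.

**Four points.** Eastwood and Norbury [7] used Maple to express the determinant in terms of the six distances, and deduced that it never vanishes. Later results are as follows.

- Starting from that formula, Svrtan and Urbiha [11] verified (C2) and (C3) for several families, including inscribed quadrilaterals.
- Mazur and Petrenko [9] proved (C2) for convex quadrilaterals from the same formula, Crelle's triangle and a trigonometric inequality in five variables. A separate argument gave (C3) for inscribed quadrilaterals.
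- Bou Khuzam and Johnson [5] gave a computer-aided proof of (C2) and (C3) for *all* four-point configurations. Svrtan [10] announced another proof.
- Malkoun [8] proved the hyperbolic version of (C2) for convex quadrilaterals by computer algebra.
- Bou Khuzam [4] gave a computer-free proof of (C2) for convex quadrilaterals. It expands the determinant over all 24 permutations and regroups the resulting trigonometric terms. It then invokes a degree-six geometric inequality proved in a separate paper [3].

### What is new

The main contribution is the proofs.

For regular polygons, the simplification comes from the form (1), which is equivalent to the cotangent product in [9]. It makes $n^{-2}\ln D_n$ exactly a Riemann sum of a *continuous* function, so no error estimate is needed. Also, the factors with indices $k\ne n/2$ and $n-k$ have product greater than $1$, which settles all $n\ge 3$ at once.

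For quadrilaterals, two row operations reduce the problem to a $2\times2$ determinant, which expands as the desired lower bound plus four positive terms. To my knowledge, the inequality $D_{1234}>D_{123}D_{134}$ is new, and this is the first computer-free proof of (C3) for all convex quadrilaterals. Unlike [5], we do not treat nonconvex or nonplanar configurations.

None of the results listed above is used in the proofs.

## 2. The determinant of a planar configuration

We recall the definition from [1, 2]. For $j\ne k$, identify the direction of $x_k-x_j$ with a point of $\mathbb{CP}^1$ by stereographic projection. Choose a nonzero binary linear form $\ell_{jk}$ vanishing at that point, and put $p_j=\prod_{k\ne j}\ell_{jk}$. Then

$$D(x_1,\dots,x_n)=\frac{|\det(p_1,\dots,p_n)|}{\prod_{j<k}|\det(\ell_{jk},\ell_{kj})|}, \tag{2}$$

where $\det$ denotes the determinant of the matrix of coefficients. Rescaling any $\ell_{jk}$ leaves (2) unchanged. In [9] the forms are scaled so that the denominator is $1$.

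An invertible linear substitution $M$ in the two variables multiplies both numerator and denominator by $|\det M|^{n(n-1)/2}$, so it too leaves (2) unchanged. In particular, $D$ is invariant under rotations of $\mathbb R^3$.

We write binary forms as polynomials in one variable $z$. Suppose that the points lie in the horizontal plane $\mathbb C$, and that $x_k-x_j$ has argument $\theta$. We use two choices of forms.

- **Circle coordinates.** Take $\ell_{jk}=z-e^{i\theta}$ and $\ell_{kj}=z+e^{i\theta}$. This pair contributes $2$ to the denominator of (2).
- **Half-angle coordinates.** The substitution $z\mapsto(1+iz)/(1-iz)$ turns the root $e^{i\theta}$ into $t=\tan(\theta/2)$. So for $|\theta|<\pi$ we may take $\ell_{jk}=z-t$ and $\ell_{kj}=1+tz$. This pair contributes $1+t^2$.

Circle coordinates are used in [4, 9], and real coordinates in [8].

## 3. Regular polygons: proof of Theorem 1

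### The product formula

As in [6, 9], we use the cyclic symmetry. Let $w=e^{i\pi/n}$ and take the vertices $x_r=-iw^{2r}$, with indices modulo $n$. For $1\le k\le n-1$,

$$x_{r+k}-x_r=2\sin(k\pi/n)\,w^{2r+k}.$$

So in circle coordinates $p_r(z)$ equals $g(w^{-2r}z)$ up to a constant of modulus $1$, where

$$g(z)=\prod_{k=1}^{n-1}(z-w^k)=\sum_{m=0}^{n-1}c_mz^m .$$

The coefficient matrix $(c_mw^{-2rm})$ is a Vandermonde matrix with its columns multiplied by the $c_m$. The Vandermonde determinant has modulus

$$\prod_{1\le r<r'\le n}|w^{-2r}-w^{-2r'}|=\prod_{k=1}^{n-1}\Big(2\sin\frac{k\pi}n\Big)^{n-k}. \tag{3}$$

We find the $c_m$ as in the classical proof of the $q$-binomial theorem. We have

$$(1+wz)\,g(wz)=(1-z)\,g(z),$$

because both sides have degree $n$, have the roots $1,w,\dots,w^{n-1}$, and agree at $z=0$. Comparing coefficients of $z^k$ gives $(1-w^k)c_k=(1+w^k)c_{k-1}$. Hence $|c_k|=|c_{k-1}|\cot\frac{k\pi}{2n}$ for $1\le k\le n-1$. Since $|c_0|=1$,

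$$\prod_{m=0}^{n-1}|c_m|=\prod_{k=1}^{n-1}\Big(\cot\frac{k\pi}{2n}\Big)^{n-k}. \tag{4}$$

Multiply (3) by (4) and divide by the denominator of (2), which is $\prod_{k=1}^{n-1}2^{n-k}$. Since $\sin\theta\cot(\theta/2)=1+\cos\theta$, we obtain

$$D_n=\prod_{k=1}^{n-1}\Big(1+\cos\frac{k\pi}n\Big)^{n-k}.$$

Replacing $k$ by $n-k$ gives (1).

### The limit

Put $f(x)=x\ln(1-\cos\pi x)$ and $f(0)=0$. This function is continuous on $[0,1]$. By (1),

$$\frac{\ln D_n}{n^2}=\frac1n\sum_{k=1}^{n-1}f\Big(\frac kn\Big)\longrightarrow\int_0^1f(x)\,dx. \tag{5}$$

The standard Fourier series

$$\ln(1-\cos\pi x)=-\ln2-2\sum_{m\ge1}\frac{\cos m\pi x}{m}$$

converges in $L^2(0,1)$, so we may multiply it by $x$ and integrate term by term. The integral $\int_0^1x\cos m\pi x\,dx$ equals $-2/(m\pi)^2$ for odd $m$ and $0$ for even $m$. Therefore

$$\int_0^1f(x)\,dx=-\frac{\ln2}2+\frac4{\pi^2}\sum_{m\text{ odd}}\frac1{m^3}=-\frac{\ln2}2+\frac{7\zeta(3)}{2\pi^2}.$$

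### The inequality $D_n>1$

Pair the terms $k$ and $n-k$ in (5). A possible middle term is $f(1/2)=0$, and for $n\ge3$ there is at least one pair. It therefore suffices to show that

$$f\Big(\frac{1+y}2\Big)+f\Big(\frac{1-y}2\Big)>0\qquad(0<y<1).$$

Let $t=\tan(\pi y/4)$. Strict convexity of the tangent on $[0,\pi/4]$ gives $0<t<y$. Also

$$1-\cos\frac{\pi(1\pm y)}2=1\pm\sin\frac{\pi y}2=\frac{(1\pm t)^2}{1+t^2}.$$

Hence

$$f\Big(\frac{1+y}2\Big)+f\Big(\frac{1-y}2\Big)
=y\ln\frac{1+t}{1-t}-\ln\frac{1+t^2}{1-t^2}
=2\sum_{m\text{ odd}}\frac{t^m(y-t^m)}{m}.$$

Every term is positive, since $t^m\le t<y$. ∎

## 4. Convex quadrilaterals: proof of Theorem 2

### Coordinates

Let the diagonals meet at $o$. Let $a,b,c,d,s>0$ be the tangents of the halves of the angles

$$\angle x_2x_1x_3,\qquad \angle x_2x_3x_1,\qquad \angle x_4x_1x_3,\qquad \angle x_4x_3x_1,\qquad \angle x_3ox_4=\angle x_1ox_2,$$

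respectively. The last angle is an exterior angle of the triangles $ox_2x_3$ and $ox_4x_1$, so $s>b$ and $s>c$. It is an interior angle of the triangles $ox_1x_2$ and $ox_3x_4$. Two angles of a triangle have sum less than $\pi$, so $as<1$ and $ds<1$. Thus the four numbers

$$\alpha=1-as,\qquad \beta=s-b,\qquad \gamma=s-c,\qquad \delta=1-ds$$

are positive.

Place the quadrilateral in $\mathbb C$ with $x_1<x_3$ on the real axis, $x_2$ below it and $x_4$ above it. Half-angle coordinates give the following forms.

| $jk$ | $13$ | $12$ | $23$ | $14$ | $43$ | $24$ |
|---|---|---|---|---|---|---|
| $\ell_{jk}$ | $z$ | $z+a$ | $z-b$ | $z-c$ | $z+d$ | $z-s$ |
| $\ell_{kj}$ | $1$ | $1-az$ | $1+bz$ | $1+cz$ | $1-dz$ | $1+sz$ |

### The two triangles

Put $P=1+a^2+ab+b^2$ and $Q=1+c^2+cd+d^2$. Then

$$(z-b)(1-az)=Pz-a\,z(z+a)-b\,(1+bz), \tag{6}$$

$$(z+d)(1+cz)=Qz+c\,z(z-c)+d\,(1-dz). \tag{7}$$

The three polynomials of the triangle $x_1x_2x_3$ are $z(z+a)$, $(z-b)(1-az)$ and $1+bz$. By (6), replacing the second by $Pz$ does not change their determinant, which therefore has modulus $P$. Identity (7) treats the triangle $x_1x_3x_4$ in the same way. So

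$$D_{123}=\frac{P}{(1+a^2)(1+b^2)},\qquad D_{134}=\frac{Q}{(1+c^2)(1+d^2)}. \tag{8}$$

We have $P-(1+a^2)(1+b^2)=ab(1-ab)$, which is positive because $ab<as<1$. Thus $D_{123}>1$. Likewise $D_{134}>1$, because $cd<sd<1$.

### Reduction to a $2\times2$ determinant

The four polynomials of the quadrilateral are

$$\begin{aligned}
p_1&=z(z+a)(z-c), &\qquad p_2&=(z-b)(1-az)(z-s),\\
p_3&=(1+bz)(1-dz), & p_4&=(z+d)(1+cz)(1+sz).
\end{aligned}$$

Multiply (6) and (7), respectively, by

$$\begin{aligned}
z-s&=(z-c)-\gamma=\delta z-s(1-dz),\\
1+sz&=s(z+a)+\alpha=\beta z+(1+bz).
\end{aligned}$$

In each case, use the three expressions in order for the three terms on the right-hand side. The result is

$$p_2=zU-a\,p_1+bs\,p_3,\qquad p_4=zV+cs\,p_1+d\,p_3,$$

where $U$ and $V$ are the linear polynomials

$$\begin{aligned}
U&=P\,(z-s)+a\gamma\,(z+a)+b\delta\,(-1-bz),\\
V&=Q\,(1+sz)+c\alpha\,(z-c)+d\beta\,(1-dz).
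\end{aligned}$$

We may therefore replace $p_2,p_4$ by $zU,zV$ in the determinant. Among $p_1,zU,p_3,zV$, only $p_1$ has a $z^3$ term and only $p_3$ has a constant term. Both of these coefficients are $1$. Hence (2) becomes

$$D_{1234}=\frac{|\det(V,U)|}{(1+a^2)(1+b^2)(1+c^2)(1+d^2)(1+s^2)}, \tag{9}$$

where $\det(v_0+v_1z,\;u_0+u_1z)=v_0u_1-v_1u_0$.

### Positivity

Expanding by bilinearity in the three summands of $V$ and the three summands of $U$ gives

$$\det(V,U)=
\begin{pmatrix}Q& c\alpha& d\beta\end{pmatrix}
\begin{pmatrix}
1+s^2&\alpha&\beta\\
\gamma&-a-c&1+bc\\
\delta&1+ad&-b-d
\end{pmatrix}
\begin{pmatrix}P\\ a\gamma\\ b\delta\end{pmatrix}.$$

That is,

$$\begin{aligned}
\det(V,U)=(1+s^2)PQ
&+\alpha\gamma\,\big[a(Q-c^2)+c(P-a^2)\big]+\alpha\delta\,bc\,(1+bc)\\
&+\beta\delta\,\big[b(Q-d^2)+d(P-b^2)\big]+\beta\gamma\,ad\,(1+ad).
\end{aligned}$$

Since $P>a^2,b^2$ and $Q>c^2,d^2$, every term is positive. Thus $\det(V,U)>(1+s^2)PQ$. By (8) and (9), this gives $D_{1234}>D_{123}D_{134}$. ∎
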